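# Beyond Leptin's theorem: multipliers and amenability of rigid C\*-tensor categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arano, de Laat and Wahl proved that a rigid C\*-tensor category is amenable if and only if its Fourier algebra has a bounded approximate unit. We show that amenability already follows if the Fourier algebra is closed in its multiplier algebra, or if every multiplier is a Fourier–Stieltjes function. In the non-amenable case the Fourier and multiplier norms separate exponentially fast. We prove completely bounded versions of this result, one of them under a growth condition. We also answer two questions of Arano, de Laat and Wahl: the completely bounded multipliers always carry a unique invariant mean, and $\operatorname{Rep}SU_q(3)$ and the quantum group $SL_q(3,\mathbb C)$ fail the approximation property.

## 1. Introduction

Let $\mathcal C$ be a rigid C\*-tensor category with simple unit $\mathbf 1$. Let $I=\operatorname{Irr}(\mathcal C)$, with dimension function $d$ and fusion coefficients $N_{\alpha\beta}^\gamma$. We consider four Banach algebras of functions on $I$:
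$$A(\mathcal C)\subset B(\mathcal C)\subset M_0A(\mathcal C)\subset MA(\mathcal C).$$
The first three are studied in [ADW]. They are the Fourier algebra, the Fourier–Stieltjes algebra, and the algebra of completely bounded multipliers of Popa and Vaes [PV]. The last consists of all $\varphi$ with $\varphi A(\mathcal C)\subset A(\mathcal C)$, with the operator norm. We write $\|\cdot\|_A$, $\|\cdot\|_B$, $\|\cdot\|_{cb}$ and $\|\cdot\|_{MA}$ for the four norms.

### Previously known results

Leptin's theorem for categories [ADW, Theorem 6.1] says that $\mathcal C$ is amenable if and only if $A(\mathcal C)$ has a bounded approximate unit. A hypergroup version is due to Alaghmandan [Al]. Alaghmandan and Crann [AC, Theorem 3.5] added the equivalent condition that $MA$ equals the *reduced* Fourier–Stieltjes algebra. That condition puts the constant function $1$ in the reduced algebra, which is itself a form of amenability. The full algebra $B(\mathcal C)$, in contrast, always contains $1$.

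For a discrete group $G$ much more is known. Amenability follows from each of these conditions:

- $MA(G)=B(G)$ (Nebbia [Ne]);
- $A(G)$ is closed in $MA(G)$ (Losert [Lo], who treats all locally compact groups);
- $M_0A(G)=B(G)$ (Bożejko [Bo]).

To my knowledge, none of these three implications was known for tensor categories. One obstacle is that the fusion operators $\lambda(\alpha)$ are not multiples of unitaries, and their $L^1$-norms can be far smaller than their $L^2$-norms.

Two further problems are left open in [ADW, Remark 7.4]. The first is whether $M_0A(\mathcal C)$ has a unique invariant mean. For groups it does [HKL], by the theory of weakly almost periodic functions. The second is to find a quantum group without the approximation property (AP), beyond those coming from classical groups such as $SL_3(\mathbb R)$ [LS]. It was known that $\operatorname{Rep}SU_q(3)$ has property (T) [Ar, PV]. It was also known that completely bounded multipliers have a limit at infinity for $q$-deformations of compact simple groups with trivial centre [ADW2]. Neither fact decides the AP.

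### New results

Define a convolution of probability measures on $I$ by
$$\alpha*\beta=\sum_\gamma \frac{N_{\alpha\beta}^\gamma\, d(\gamma)}{d(\alpha)d(\beta)}\,\delta_\gamma ,$$
and write $\varphi(\nu)=\sum_\alpha\nu(\alpha)\varphi(\alpha)$. Let $\lambda(\alpha)\delta_\beta=\sum_\gamma N_{\alpha\beta}^\gamma\delta_\gamma$ be the regular representation on $\ell^2(I)$. For a probability measure $\nu$ put
$$P_\nu=\sum_\alpha\nu(\alpha)d(\alpha)^{-1}\lambda(\alpha),\qquad r(\nu)=\|P_\nu\|\le 1 .$$

**Theorem A.** *For every finitely supported probability measure $\nu$ on $I$ there is a function $\varphi$ supported in $\operatorname{supp}\nu$ with*
$$\|\varphi\|_A\ge \tfrac12,\qquad \|\varphi\|_{MA}\le r(\nu)^{1/2}.$$
*Moreover, the following are equivalent.*

1. *$\mathcal C$ is amenable.*
2. *$A(\mathcal C)$ has a bounded approximate unit.*
3. *$MA(\mathcal C)=B(\mathcal C)$.*
4. *The norms $\|\cdot\|_A$ and $\|\cdot\|_{MA}$ are equivalent on $A(\mathcal C)$.*
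5. *For every nonzero object $U$ we have $\liminf_n K_n(U)^{1/n}=1$. Here $K_n(U)$ is the supremum of $\|\varphi\|_A/\|\varphi\|_{MA}$ over nonzero $\varphi$ supported on the constituents of $U^{\otimes n}$.*

The equivalence of (1) and (2) is the theorem of [ADW]. The implications from (3), (4) and (5) to (1) are new.

**Theorem B.**

*(a) $\mathcal C$ is amenable if and only if $\|\varphi\|_A\le\|\varphi\|_{cb}$ for all $\varphi\in A(\mathcal C)$.*

*(b) Assume that for every object $U$,*
$$\max\{\dim\operatorname{End}(\alpha\otimes\bar\alpha):\alpha\in I,\ \alpha\subset U^{\otimes n}\}=e^{o(n)}.\tag{S}$$
*Then $\mathcal C$ is amenable if and only if $M_0A(\mathcal C)=B(\mathcal C)$, and if and only if $A(\mathcal C)$ is closed in $M_0A(\mathcal C)$.*

Condition (S) holds for pointed categories, so (b) contains Bożejko's theorem. It also holds for every category with the fusion rules of a compact group, because the classical dimensions of the constituents of $U^{\otimes n}$ grow polynomially. This covers $\operatorname{Rep}G_q$ and $\operatorname{Rep}O_F^+$. I do not know whether (S) can be removed from (b). It is used nowhere else.

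Put $(R_\nu\varphi)(\alpha)=\varphi(\alpha*\nu)$ and $(L_\nu\varphi)(\alpha)=\varphi(\nu*\alpha)$. A *mean* is a linear functional $m$ with $m(1)=1$ and $|m(\varphi)|\le\|\varphi\|_\infty$.

**Theorem C.** *For every $\mathcal C$, the translations $L_\beta$ and $R_\beta$ ($\beta\in I$) are contractions of $M_0A(\mathcal C)$. There is a mean $m$ on $M_0A(\mathcal C)$ invariant under all of them. It is the only left invariant mean and the only right invariant mean.*

The space $M_0A(\mathcal C)$ is a dual space on which point evaluations are weak\*-continuous [ADW, Corollary 5.3]. The category has the AP if $1$ lies in the weak\*-closure of the finitely supported functions [DKV, Definition 4.3].

**Theorem D.** *Let $0<q<1$. The invariant mean on $M_0A(\operatorname{Rep}SU_q(3))$ is weak\*-continuous and vanishes on finitely supported functions. The category $\operatorname{Rep}SU_q(3)$ is not weakly amenable and does not have the AP.*

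Daws, Krajczok and Voigt [DKV] showed that three properties are equivalent: the AP of $\operatorname{Rep}\mathbb G$, the central AP of $\widehat{\mathbb G}$, and the AP of the Drinfeld double. So the Drinfeld double $SL_q(3,\mathbb C)$ of $SU_q(3)$ fails the AP. The discrete dual of $SU_q(3)$, although amenable, fails the central AP.

## 2. Preliminaries

We use the following facts from [ADW, §§3–6] and [PV, Proposition 5.3].

The space $A(\mathcal C)$ is the predual of $M=\lambda(I)''$, and $B(\mathcal C)$ is the dual of the universal C\*-algebra $C_u(\mathcal C)$. In both cases $\varphi$ corresponds to the functional $\alpha\mapsto d(\alpha)\varphi(\alpha)$. The unit ball of $A(\mathcal C)$ consists of the functions
$$\psi_{\xi,\eta}(\alpha)=d(\alpha)^{-1}\langle\lambda(\alpha)\xi,\eta\rangle,\qquad\|\xi\|,\|\eta\|\le1 .$$
These are bounded by $1$, and $\psi_{\xi,\xi}$ is a cp-multiplier. Finitely supported functions are dense in $A(\mathcal C)$. The algebra $A(\mathcal C)$ is isometrically a closed ideal of $B(\mathcal C)$. The norm $\|\cdot\|_{MA}$ is dominated by $\|\cdot\|_B$ and by $\|\cdot\|_{cb}$.

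The category is amenable if and only if $\psi_{\xi_i,\xi_i}\to1$ pointwise for some net of unit vectors. Such a net is an approximate unit of norm one, so in that case $\|\cdot\|_A=\|\cdot\|_{MA}$ on $A(\mathcal C)$. We need the usual Kesten reformulation.

**Lemma 2.1.** *If $\mathcal C$ is not amenable, there is a finite set $S=\bar S\ni\mathbf 1$ such that $r(\nu)<1$ for every probability measure $\nu$ whose support contains $S$.*

*Proof.* Suppose that $\mathbf 1\in S\subset\operatorname{supp}\nu$ and $r(\nu)=1$. Choose unit vectors with $\langle P_\nu\xi_n,\eta_n\rangle\to1$. Then $\psi_{\xi_n,\eta_n}\to1$ on $S$. Evaluating at $\mathbf 1$ gives $\|\xi_n-\eta_n\|\to0$, so $\psi_{\xi_n,\xi_n}\to1$ on $S$. If this happens for every $S$, then $\mathcal C$ is amenable. ∎

Since $P_{\mu*\nu}=P_\mu P_\nu$, we have $r(\mu^{*n})\le r(\mu)^n$.

We also use Haagerup's noncommutative Grothendieck inequality [Ha]. For a bounded bilinear form $u$ on a product of two C\*-algebras, there are states $f_1,f_2,g_1,g_2$ with
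$$|u(x,y)|\le\|u\|\,\big(f_1(x^*x)+f_2(xx^*)\big)^{1/2}\big(g_1(y^*y)+g_2(yy^*)\big)^{1/2}.$$
If the first algebra is $\ell^\infty(S)$ with $S$ finite, this gives a probability vector $p$ on $S$ with
$$|u(t,y)|\le2\|u\|\Big(\sum_{\alpha\in S}p_\alpha|t_\alpha|^2\Big)^{1/2}\|y\|.\tag{2.1}$$

## 3. Proof of Theorem A

The following lemma replaces the comparison of $L^1$- and $L^2$-norms of random Fourier series that is available for groups. The device of maximizing a weighted product is borrowed from Lozanovskii's factorization theorem [Loz].

**Lemma 3.1.** *Let $(\omega_\alpha)_{\alpha\in S}$ be finitely many nonzero bounded functionals on a C\*-algebra $M$. Let $\nu$ be a strictly positive probability vector on $S$. Then there are scalars $c_\alpha$ such that*
$$\Big\|\sum_\alpha c_\alpha\omega_\alpha\Big\|\ge\frac12,\qquad \Big\|\sum_\alpha t_\alpha c_\alpha\omega_\alpha\Big\|\le\Big(\sum_\alpha\nu(\alpha)|t_\alpha|^2\Big)^{1/2}\quad\text{for all }t\in\mathbb C^S .$$

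*Proof.* Let
$$W=\Big\{w\in[0,\infty)^S:\ \sum_\alpha w_\alpha|\omega_\alpha(y)|^2\le\|y\|^2\text{ for all }y\in M\Big\}.$$
This set is compact and contains a strictly positive vector. Choose $w\in W$ maximizing $\prod_\alpha w_\alpha^{\nu(\alpha)}$. Then $w$ is strictly positive. Put
$$a_\alpha=(\nu(\alpha)w_\alpha)^{1/2},\qquad u(t,y)=\sum_\alpha t_\alpha a_\alpha\omega_\alpha(y),$$
and let $L>0$ be the norm of $u$ on $\ell^\infty(S)\times M$.

Take $p$ as in (2.1). Every $p_\alpha$ is positive, since $a_\alpha\omega_\alpha\ne0$. Optimizing over $t$ in (2.1) gives
$$\sum_\alpha \frac{a_\alpha^2}{p_\alpha}|\omega_\alpha(y)|^2\le4L^2\|y\|^2 .$$
So $w'_\alpha=\nu(\alpha)w_\alpha/(4L^2p_\alpha)$ defines an element of $W$. By maximality of $w$ and the arithmetic–geometric mean inequality,
$$\frac1{4L^2}\le\prod_\alpha\Big(\frac{p_\alpha}{\nu(\alpha)}\Big)^{\nu(\alpha)}\le\sum_\alpha p_\alpha=1 .$$
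Thus $L\ge\frac12$.

Choose $s\in\mathbb C^S$ with $\|s\|_\infty\le1$ and $\|u(s,\cdot)\|=L$, and put $c_\alpha=s_\alpha a_\alpha$. This gives the first inequality. The second follows from Cauchy–Schwarz and $w\in W$. ∎

*Proof of Theorem A.* Apply Lemma 3.1 to the functions $\delta_\alpha\in A(\mathcal C)=M_*$, for $\alpha\in\operatorname{supp}\nu$. Put $\varphi=\sum c_\alpha\delta_\alpha$, so that $\|\varphi\|_A\ge\frac12$.

Let $\psi=\psi_{\xi,\eta}$ with $\|\xi\|,\|\eta\|\le1$. We have $|\psi|\le1$, and the matrices $\lambda(\alpha)$ have nonnegative entries. Therefore
$$\|\varphi\psi\|_A^2\le\sum_\alpha\nu(\alpha)|\psi(\alpha)|^2\le\sum_\alpha\nu(\alpha)|\psi(\alpha)|\le\langle P_\nu|\xi|,|\eta|\rangle\le r(\nu).$$
This proves the first assertion.

(1)⇒(2) was recalled in §2.

(2)⇒(3). Let $(\psi_i)$ be an approximate unit bounded by $K$. It tends to $1$ pointwise. For $\varphi\in MA(\mathcal C)$, the functions $\varphi\psi_i$ have norm at most $K\|\varphi\|_{MA}$ in $C_u(\mathcal C)^*$ and tend to $\varphi$ pointwise. Hence $\varphi\in B(\mathcal C)$.

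(3)⇒(4) follows from the open mapping theorem.

(4)⇒(5) holds because the numbers $K_n(U)\ge1$ are then bounded.

(5)⇒(1). Suppose that $\mathcal C$ is not amenable. Take $S$ from Lemma 2.1, let $\mu$ be uniform on $S$, and put $U=\bigoplus_{\alpha\in S}\alpha$. The first assertion, applied to $\mu^{*n}$, gives
$$K_n(U)\ge\tfrac12\,r(\mu)^{-n/2}.$$
Since $r(\mu)<1$, this contradicts (5). ∎

## 4. Completely bounded multipliers

### 4.1. Conventions

We take $\mathcal C$ strict and write $\operatorname{Mor}(U,V)$ for the morphisms from $U$ to $V$. Let $\mathsf r_U:\mathbf 1\to\bar U\otimes U$ and $\bar{\mathsf r}_U:\mathbf 1\to U\otimes\bar U$ be standard solutions of the conjugate equations [NT, Chapter 2]. Put $e_U=d(U)^{-1/2}\bar{\mathsf r}_U$. Let $\operatorname{Tr}$ be the categorical trace, $\operatorname{tr}$ its normalization, and $\|X\|_2^2=\operatorname{Tr}(X^*X)$. Thus $e_U^*(T\otimes1)e_U=\operatorname{tr}(T)$.

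For $v\in\operatorname{Mor}(\mathbf 1,U\otimes V)$ and $v'\in\operatorname{Mor}(\mathbf 1,U'\otimes V')$, define the nested product
$$v\diamond v'=(1_U\otimes v'\otimes1_V)\,v\in\operatorname{Mor}(\mathbf 1,U\otimes U'\otimes V'\otimes V).$$
It is associative, and inner products multiply under it. We may take $e_{U\otimes U'}=e_U\diamond e_{U'}$.

Write $U|V$ for $U\otimes V$ with the position of the cut recorded. The Popa–Vaes multiplier $\theta=\theta^\varphi$ acts on the algebras $\operatorname{End}(U|V)$. By taking corners it acts on all spaces $\operatorname{Mor}(U|V,U'|V')$, with norm at most $\|\varphi\|_{cb}$. By [PV, Proposition 3.6] it is the unique family of linear maps with the following properties.

- **(M1)** $\theta$ commutes with composition on either side by morphisms $a\otimes b$ that respect the cut.
- **(M2)** $\theta(1_W\otimes X\otimes1_{W'})=1_W\otimes\theta(X)\otimes1_{W'}$.
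- **(M3)** $\theta(e_\alpha)=\varphi(\alpha)e_\alpha$ for $\alpha\in I$, where $e_\alpha\in\operatorname{Mor}(\mathbf 1|\mathbf 1,\alpha|\bar\alpha)$.

The opposite convention in (M3) replaces $\varphi(\alpha)$ by $\varphi(\bar\alpha)$ and changes none of the norms. Note that (M3) gives $\|\varphi\|_\infty\le\|\varphi\|_{cb}$.

Let $\varphi_W\in\operatorname{End}(W)$ act as $\varphi(\gamma)$ on the $\gamma$-isotypic part of $W$. By (M1) and (M3),
$$\theta(v)=(\varphi_W\otimes1)v\qquad\text{for }v\in\operatorname{Mor}(\mathbf 1|\mathbf 1,W|W').\tag{4.1}$$
The Frobenius map
$$\operatorname{Mor}(U|V,U'|V')\ni X\longmapsto\widehat X=(1_{\bar U}\otimes X\otimes1_{\bar V})(\mathsf r_U\otimes\bar{\mathsf r}_V)$$
is a unitary for $\|\cdot\|_2$ onto $\operatorname{Mor}(\mathbf 1|\mathbf 1,\ \bar U\otimes U'\,|\,V'\otimes\bar V)$. It commutes with $\theta$ by (M1) and (M2).

For $\alpha,\beta\in I$ define
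$$F:\operatorname{End}(\bar\alpha\otimes\beta)\to\operatorname{Mor}(\alpha|\bar\alpha,\beta|\bar\beta),\qquad\widehat{F(T)}=(T\otimes1)e_{\bar\alpha\otimes\beta}.$$
This is a bijection with $\|F(T)\|_2^2=\operatorname{tr}(T^*T)$. The conjugate equations give $F(1)=e_\beta e_\alpha^*$. By (4.1), $\theta(F(T))=F(\varphi_{\bar\alpha\otimes\beta}T)$. Taking the inner product with $F(1)$ gives
$$e_\beta^*\,\theta(F(T))\,e_\alpha=\operatorname{tr}(\varphi_{\bar\alpha\otimes\beta}T).\tag{4.2}$$

### 4.2. An upper bound for the cb-norm

The next estimate plays the role of the Littlewood functions in Bożejko's argument [Bo].

**Proposition 4.1.** *If $\nu$ is a probability measure on $I$ and $d(\gamma)^2|\varphi(\gamma)|^2\le\nu(\gamma)$ for all $\gamma$, then $\|\varphi\|_{cb}\le r(\nu)^{1/2}$.*

*Proof.* Matrix amplification amounts to replacing $U$ by $U^{\oplus n}$. So it suffices to bound $\|\theta(X)\|$ for contractions $X\in\operatorname{End}(U|V)$. If $W$ is conjugate to $U\otimes V$, then $\operatorname{End}(U\otimes V)$ acts faithfully on $\operatorname{Mor}(\mathbf 1,W\otimes U\otimes V)$. By (M2) we may replace $U$ by $W\otimes U$. It therefore suffices to bound $|w^*\theta(X)v|$ for unit vectors $v,w\in\operatorname{Mor}(\mathbf 1,U\otimes V)$.

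By semisimplicity and Schur's lemma we can write
$$v=\sum_\alpha s_\alpha J_\alpha e_\alpha,\qquad w=\sum_\beta t_\beta J'_\beta e_\beta .$$
Here $s,t$ are nonnegative, finitely supported unit vectors in $\ell^2(I)$. The $J_\alpha\in\operatorname{Mor}(\alpha,U)\otimes\operatorname{Mor}(\bar\alpha,V)$ are isometries with orthogonal ranges, and likewise the $J'_\beta$.

Put $X_{\beta\alpha}=J_\beta'^*XJ_\alpha$ and $x_{\beta\alpha}=\|X_{\beta\alpha}\|_2^2$. Since $X$ is a contraction,
$$\sum_\beta x_{\beta\alpha}\le d(\alpha)^2,\qquad\sum_\alpha x_{\beta\alpha}\le d(\beta)^2 .$$
Put $k_{\beta\alpha}=\langle P_\nu\delta_{\bar\beta},\delta_{\bar\alpha}\rangle$. Since $N_{\bar\alpha\beta}^\gamma=N_{\gamma\bar\beta}^{\bar\alpha}$,
$$\operatorname{tr}\big(|\varphi_{\bar\alpha\otimes\beta}|^2\big)=\sum_\gamma\frac{N_{\bar\alpha\beta}^\gamma\, d(\gamma)|\varphi(\gamma)|^2}{d(\alpha)d(\beta)}\le\frac{k_{\beta\alpha}}{d(\alpha)d(\beta)} .$$
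Now (M1), (4.2) and two applications of Cauchy–Schwarz give
$$|w^*\theta(X)v|\le\sum_{\alpha,\beta}s_\alpha t_\beta\Big(\frac{k_{\beta\alpha}x_{\beta\alpha}}{d(\alpha)d(\beta)}\Big)^{1/2}\le\Big(\sum_{\alpha,\beta} s_\alpha t_\beta k_{\beta\alpha}\Big)^{1/2}\Big(\sum_{\alpha,\beta}\frac{s_\alpha t_\beta\, x_{\beta\alpha}}{d(\alpha)d(\beta)}\Big)^{1/2}.$$
The first sum on the right is at most $r(\nu)$. The second is at most
$$\frac12\sum_{\alpha,\beta}\Big(\frac{s_\alpha^2}{d(\alpha)^2}+\frac{t_\beta^2}{d(\beta)^2}\Big)x_{\beta\alpha}\le1 .\qquad∎$$

### 4.3. Proof of Theorem B

(a) If $\mathcal C$ is amenable, then $\|\varphi\|_A=\|\varphi\|_{MA}\le\|\varphi\|_{cb}$.

Otherwise take $S$ from Lemma 2.1 and consider the unitary $y=\exp\big(it\sum_{\alpha\in S}\lambda(\alpha)\big)\in M$. For small $t>0$, the probability measure $\nu(\alpha)=|\langle y\delta_{\mathbf 1},\delta_\alpha\rangle|^2$ is positive on $S$. The function $\varphi=\psi_{\delta_{\mathbf 1},\,y\delta_{\mathbf 1}}$ has $\|\varphi\|_A=1$, since the associated functional takes the value $1$ at $y$. It also satisfies $d^2|\varphi|^2=\nu$. By Proposition 4.1, $\|\varphi\|_{cb}\le r(\nu)^{1/2}<1$.

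(b) If $\mathcal C$ is amenable, Theorem A gives $B(\mathcal C)=M_0A(\mathcal C)$. By the closed graph theorem, this equality implies that $A(\mathcal C)$ is closed in $M_0A(\mathcal C)$. Closedness in turn implies $\|\cdot\|_A\le K\|\cdot\|_{cb}$ on $A(\mathcal C)$ for some $K$. It remains to deduce amenability from this inequality.

Let $\tau(y)=\langle y\delta_{\mathbf 1},\delta_{\mathbf 1}\rangle$ be the canonical trace on $M$. The function $\delta_\alpha/d(\alpha)$ corresponds to $\omega_\alpha=\tau(\lambda(\alpha)^*\,\cdot\,)$. We have $\tau(|\lambda(\alpha)|^2)=1$ and $\tau(|\lambda(\alpha)|^4)=\dim\operatorname{End}(\alpha\otimes\bar\alpha)$. Hölder's inequality gives
$$\|\omega_\alpha\|^2=\tau(|\lambda(\alpha)|)^2\ge\frac1{\dim\operatorname{End}(\alpha\otimes\bar\alpha)} .$$

For a finitely supported probability measure $\nu$, put $u(t,y)=\sum_\alpha t_\alpha\nu(\alpha)^{1/2}\omega_\alpha(y)$. Proposition 4.1 gives $\|u\|\le Kr(\nu)^{1/2}$. Taking $t=\delta_\alpha$ in (2.1) gives $\nu(\alpha)\|\omega_\alpha\|^2\le4\|u\|^2p_\alpha$. Summing over $\alpha$,
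$$\sum_\alpha\frac{\nu(\alpha)}{\dim\operatorname{End}(\alpha\otimes\bar\alpha)}\le4K^2r(\nu).$$
Take $\nu=\mu^{*n}$. By (S), $e^{-o(n)}\le4K^2r(\mu)^n$. Hence $r(\mu)=1$ for every finitely supported $\mu$, and $\mathcal C$ is amenable by Lemma 2.1. ∎

## 5. The invariant mean

All measures in this section are finitely supported probability measures. Put $\varphi^\sharp(\alpha)=\overline{\varphi(\bar\alpha)}$.

**Lemma 5.1.** *We have $\|\varphi^\sharp\|_{cb}=\|\varphi\|_{cb}$. The maps $R_\beta$ and $L_\beta$ are contractions of $M_0A(\mathcal C)$.*

*Proof.* The family $X\mapsto\theta^\varphi(X^*)^*$ satisfies (M1) and (M2). The Frobenius map sends $e_\alpha^*$ to $e_{\bar\alpha}$, so $\theta^\varphi(e_\alpha^*)=\varphi(\bar\alpha)e_\alpha^*$. Hence this family is $\theta^{\varphi^\sharp}$, which proves the first claim.

Let $E=1_{U'}\otimes e_\beta\otimes1_{V'}$. This is an isometry from $U'|V'$ to $U'\otimes\beta\,|\,\bar\beta\otimes V'$. The family $\theta'(X)=E^*\theta^\varphi(EX)$ satisfies (M1) and (M2), and has cb-norm at most $\|\varphi\|_{cb}$. By (4.1),
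$$e_\alpha^*\theta'(e_\alpha)=\operatorname{tr}(\varphi_{\alpha\otimes\beta})=\varphi(\alpha*\beta).$$
So $\theta'=\theta^{R_\beta\varphi}$. Finally, $L_\beta\varphi=(R_{\bar\beta}\varphi^\sharp)^\sharp$. ∎

The next inequality replaces the Ryll-Nardzewski fixed point theorem used for groups. Its proof tests the multiplier against a system of martingale differences. Write $\operatorname{Var}_\mu(f)=\sum_\alpha\mu(\alpha)|f(\alpha)-f(\mu)|^2$.

**Proposition 5.2.** *Let $\mu_1,\dots,\mu_n$ be measures. Put $\nu_k=\mu_{k+1}*\dots*\mu_n$ and $\nu_n=\delta_{\mathbf 1}$. Then every $\varphi\in M_0A(\mathcal C)$ satisfies*
$$\sum_{k=1}^n\operatorname{Var}_{\mu_k}(R_{\nu_k}\varphi)\le\|\varphi\|_{cb}^2 .$$

*Proof.* Put $f_k=R_{\nu_k}\varphi$ and $\sigma_k=\operatorname{Var}_{\mu_k}(f_k)^{1/2}$. Let $c_k=\overline{(f_k-f_k(\mu_k))}/\sigma_k$, or $c_k=0$ if $\sigma_k=0$.

Let $U_k=\bigoplus\alpha$ and $V_k=\bigoplus\bar\alpha$, with both sums over $\operatorname{supp}\mu_k$. Regard the $e_\alpha$ as orthonormal vectors in $\operatorname{Mor}(\mathbf 1,U_k\otimes V_k)$, and put
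$$v_k=\sum_\alpha\mu_k(\alpha)^{1/2}e_\alpha,\qquad v_k'=\sum_\alpha\mu_k(\alpha)^{1/2}c_k(\alpha)e_\alpha,\qquad h_k=v_k'\diamond v_{k+1}\diamond\dots\diamond v_n .$$
Then $\|v_k\|=1$, $\|v_k'\|\le1$ and $v_k'\perp v_k$.

Distinct words $\alpha_k\otimes\dots\otimes\alpha_n$ give orthogonal summands of $U_k\otimes\dots\otimes U_n$. Hence (4.1) yields
$$(v_k\diamond\dots\diamond v_n)^*\theta(h_k)=\sum_{\alpha_k,\dots,\alpha_n}\mu_k(\alpha_k)\cdots\mu_n(\alpha_n)\,c_k(\alpha_k)\,\varphi(\alpha_k*\dots*\alpha_n)=\sigma_k.\tag{5.1}$$

Put $U^{k}=U_1\otimes\dots\otimes U_k$, $V^{k}=V_k\otimes\dots\otimes V_1$ and $\Omega_k=v_1\diamond\dots\diamond v_k$. For $k=0$ these are $\mathbf 1$, $\mathbf 1$ and $1$. Define contractions
$$H_k=1_{U^{k-1}}\otimes h_k\otimes1_{V^{k-1}}\in\operatorname{Mor}(U^{k-1}|V^{k-1},\,U^n|V^n).$$
For $k<l$ we can write
$$H_k=\big(1_{U^{l-1}}\otimes(v_l\diamond\dots\diamond v_n)\otimes1_{V^{l-1}}\big)G$$
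for some morphism $G$. Since $v_l'\perp v_l$, it follows that $H_l^*H_k=0$.

Let $U=\bigoplus_{k=1}^nU^{k-1}$ and $V=\bigoplus_{k=1}^nV^{k-1}$. Let $J_k:U^{k-1}|V^{k-1}\to U|V$ be the tensor product of the two inclusions. Then $X=\sum_kH_kJ_k^*$ is a contraction, and the vectors $J_k\Omega_{k-1}$ are orthonormal. By (M1), (M2) and (5.1),
$$\Omega_n^*\,\theta(X)\,J_k\Omega_{k-1}=\Omega_n^*\big(\Omega_{k-1}\diamond\theta(h_k)\big)=\sigma_k .$$
Bessel's inequality gives $\sum_k\sigma_k^2\le\|\theta(X)\|^2\le\|\varphi\|_{cb}^2$. ∎

*Proof of Theorem C.* Let $\varphi\in M_0A(\mathcal C)$ and $\varepsilon>0$. We claim that the range of $R_\nu\varphi$ has diameter at most $\varepsilon$ for some $\nu$.

Suppose not, and fix $n$. Choose $\mu_n,\mu_{n-1},\dots,\mu_1$ in this order, taking $\mu_k$ uniform on two points where the values of $R_{\nu_k}\varphi$ differ by more than $\varepsilon$. Proposition 5.2 gives $n\varepsilon^2/4\le\|\varphi\|_{cb}^2$. This is false for large $n$, which proves the claim.

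Since $\varphi$ is bounded, the uniform closure of $\{R_\nu\varphi\}_\nu$ therefore contains a constant $c$. Applying this to $\varphi^\sharp$ shows that the uniform closure of $\{L_\nu\varphi\}_\nu$ contains a constant $c'$. If $\|R_\nu\varphi-c\|_\infty\le\varepsilon$ and $\|L_{\nu'}\varphi-c'\|_\infty\le\varepsilon$, then both $c$ and $c'$ are within $\varepsilon$ of $\varphi(\nu'*\nu)$. So $c=c'$. Each of the two closures thus contains exactly one constant, the same for both. Call it $m(\varphi)$.

Clearly $m$ is homogeneous, $m(1)=1$ and $|m(\varphi)|\le\|\varphi\|_\infty$. Since $R_{\nu'}R_\nu=R_{\nu'*\nu}$, uniqueness of the constant gives $m(R_\nu\varphi)=m(\varphi)$. Likewise $m(L_\nu\varphi)=m(\varphi)$.

For additivity, choose $\nu$ with $\|R_\nu\varphi-m(\varphi)\|_\infty\le\varepsilon$. Then choose $\nu'$ with $\|R_{\nu'}R_\nu\psi-m(\psi)\|_\infty\le\varepsilon$. The function $R_{\nu'*\nu}(\varphi+\psi)$ is within $2\varepsilon$ of $m(\varphi)+m(\psi)$. Hence $m(\varphi+\psi)=m(\varphi)+m(\psi)$.

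Finally, any right invariant mean is constant on the uniform closure of $\{R_\nu\varphi\}_\nu$, so it equals $m$. The same argument applies on the left. ∎

## 6. Failure of the approximation property for $\operatorname{Rep}SU_q(3)$

We follow the strategy of Lafforgue [La] and Lafforgue–de la Salle [LS], in the form given in [HKL]. It consists of comparing the values of a multiplier at neighbouring points of the Weyl chamber and then moving to infinity. The new step is the comparison estimate, Proposition 6.1. Constants in $\lesssim$ and $\asymp$ depend only on $q$.

Let $V(k,l)$ be the irreducible representation of highest weight $(k,l)\in\mathbb Z_{\ge0}^2$. Its conjugate is $V(l,k)$. We use three standard facts.

**(i)** With $[n]=(q^{-n}-q^n)/(q^{-1}-q)$,
$$d(k,l)=\frac{[k+1][l+1][k+l+2]}{[2]}\asymp q^{-2(k+l)} .$$

**(ii)** For $a\ge b\ge0$,
$$V(a,0)\otimes V(b,0)\cong\bigoplus_{i=0}^bV(a+b-2i,i),\qquad V(a,0)\otimes V(0,a)\cong\bigoplus_{n=0}^aV(n,n).$$

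**(iii)** The category has a (non-unitary) braiding $c$. Let $V=V(1,0)$, and let $\Gamma_W\in\operatorname{End}(W)$ be the partial trace over $V$ of $c_{W,V}c_{V,W}$. Then $\Gamma$ is natural in $W$. On the irreducible representation of highest weight $\kappa$ it is the scalar $\sum_\epsilon q^{2(\kappa+\rho,\epsilon)}$. Here $\epsilon$ runs over the three weights of $V$, and $\rho$ is the half-sum of the positive roots. See [Dr] or [BK, §3.3].

**Proposition 6.1.** *For $k\ge2$, $j\ge0$ and $\varphi\in M_0A(\operatorname{Rep}SU_q(3))$,*
$$|\varphi(k,j)-\varphi(k-2,j+1)|\lesssim q^{j}\,\|\varphi\|_{cb}.$$

*Proof.* Put $b=j+1$ and $a=k+j-1\ge b$. Let $\alpha=V(0,a)$ and $\beta=V(b,0)$. For $0\le i\le b$, let $\Pi_i\in\operatorname{End}(\bar\alpha\otimes\beta)$ be the projection onto $V(a+b-2i,i)$. By (i),
$$w_i:=\operatorname{tr}(\Pi_i)\asymp q^{2i}.$$
Put $T=\Pi_j/w_j-\Pi_{j+1}/w_{j+1}$. By (4.2),
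$$\varphi(k,j)-\varphi(k-2,j+1)=e_\beta^*\,\theta(F(T))\,e_\alpha .$$
It therefore suffices to prove that the operator norm of $F(T)$ is $\lesssim q^j$.

*Step 1: the nodes.* Put $z_i=q^{2i}+q^{2(a+b+1-i)}$ and $Z=\sum_iz_i\Pi_i$. The weight $(a+b-2i,i)$ corresponds to the partition $(a+b-i,i,0)$. So (iii) gives
$$\Gamma_{\bar\alpha\otimes\beta}=q^{-2(a+b)/3}(Z+q^{-2}).$$
(With the inverse braiding, $q$ is replaced by $q^{-1}$ in (iii). Then $\Gamma_{\bar\alpha\otimes\beta}$ is again a nonconstant affine function of $Z$, which is all we need.)

We have $0<z_i\le2q^{2i}$. For $0\le i<l\le b$,
$$z_i-z_l=(q^{2i}-q^{2l})\big(1-q^{2(a+b+1-i-l)}\big).$$
Since $a+b\ge2l$, this gives
$$q^{2i}\big(1-q^{2(l-i)}\big)^2\le z_i-z_l\le q^{2i}.\tag{6.1}$$
In particular the $z_i$ are distinct. Let $p_0,\dots,p_b$ be the real orthonormal polynomials of the measure $\sum_iw_i\delta_{z_i}$, with $\deg p_n=n$.

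*Step 2: identifying $F(p_n(Z))$.* By (ii), $\operatorname{Mor}(\alpha\otimes\bar\alpha,\beta\otimes\bar\beta)$ is the orthogonal sum of lines $E_0,\dots,E_b$. Here $E_n$ consists of the morphisms that factor through $V(n,n)$. We claim that $F(p_n(Z))\in E_n$.

Say that an endomorphism of $\bar\alpha\otimes\beta$ has *channel* $W$ if it is a sum of terms
$$(x\otimes1_\beta)(1_{\bar\alpha}\otimes y),\qquad x\in\operatorname{Mor}(\bar\alpha\otimes W,\bar\alpha),\quad y\in\operatorname{Mor}(\beta,W\otimes\beta).$$
A product of endomorphisms with channels $W_1$ and $W_2$ has channel $W_2\otimes W_1$.

The map $F$ sends each such term $T'$ to a morphism that factors through $\bar W$. Indeed, write $(y\otimes1)e_\beta=(1_W\otimes y')e_W$ with $y'\in\operatorname{Mor}(\bar W,\beta\otimes\bar\beta)$. Then
$$\widehat{F(T')}=(1_{\bar\alpha}\otimes y'\otimes1_\alpha)(x\otimes1_{\bar W\otimes\alpha})(e_{\bar\alpha}\diamond e_W).$$
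Inverting the Frobenius map gives $F(T')=y'x'$ for some $x'\in\operatorname{Mor}(\alpha\otimes\bar\alpha,\bar W)$.

By the hexagon identities,
$$\Gamma_{\bar\alpha\otimes\beta}=(D'\otimes1_\beta)(1_{\bar V\otimes\bar\alpha}\otimes c_{\beta,V}c_{V,\beta})(D\otimes1_\beta)$$
for some $D:\bar\alpha\to\bar V\otimes\bar\alpha\otimes V$ and some $D'$ in the reverse direction. By Frobenius reciprocity,
$$c_{\beta,V}c_{V,\beta}=(\bar{\mathsf r}_V^*\otimes1_{V\otimes\beta})(1_V\otimes y)$$
for some $y:\beta\to\bar V\otimes V\otimes\beta$. So $\Gamma_{\bar\alpha\otimes\beta}$ has channel $\bar V\otimes V$. The identity has this channel too, and hence so does $Z$.

Every polynomial in $Z$ of degree at most $n$ therefore has channel $(\bar V\otimes V)^{\otimes n}$. This object is self-conjugate and contains $V(s,s)$ only for $s\le n$. So $F$ maps these polynomials into $E_0\oplus\dots\oplus E_n$. For $n\le b$ both spaces have dimension $n+1$, so the map is onto. Since $F$ is unitary, the claim follows.

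An element of $E_n$ with $\|\cdot\|_2=1$ has operator norm $d(n,n)^{-1/2}\asymp q^{2n}$. Elements of different $E_n$ have orthogonal initial spaces and orthogonal ranges. Expanding $T$ in the orthonormal basis $(p_n(Z))_n$ gives
$$T=\sum_{n=0}^b\big(p_n(z_j)-p_n(z_{j+1})\big)p_n(Z).$$
Consequently
$$\|F(T)\|\asymp\max_{0\le n\le j+1}q^{2n}\,|p_n(z_j)-p_n(z_{j+1})|.\tag{6.2}$$

*Step 3: estimating the polynomials.* We show that
$$|p_n(z_j)-p_n(z_{j+1})|\lesssim q^{2j-3n}\qquad(0\le n\le j+1).\tag{6.3}$$
Orthonormality gives $|p_n(z_i)|\le w_i^{-1/2}\lesssim q^{-i}$. This already proves (6.3) for $n=j+1$.

Let $n\le j$. Lagrange interpolation at $z_0,\dots,z_n$ gives
$$p_n(z)=\sum_{i=0}^np_n(z_i)\,\ell_i(z),\qquad\ell_i(z)=\prod_{0\le l\le n,\ l\ne i}\frac{z-z_l}{z_i-z_l}.$$
Let $z\in\mathbb C$ with $|z|\le3q^{2n}$. By (6.1),
$$|z-z_l|\le|z-z_n|+|z_n-z_l|\le q^{2l}\big(1+5q^{2(n-l)}\big),\qquad|z_i-z_l|\ge q^{2l}\big(1-q^{2|i-l|}\big)^2 .$$
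Therefore
$$|\ell_i(z)|\le\prod_{s\ge0}(1+5q^{2s})\prod_{s\ge1}(1-q^{2s})^{-4}\lesssim1 .$$
So $|p_n(z)|\lesssim\sum_{i\le n}q^{-i}\lesssim q^{-n}$ on this disc. Cauchy's estimate gives $|p_n'(z)|\lesssim q^{-3n}$ for $|z|\le2q^{2n}$. This smaller disc contains $z_j$ and $z_{j+1}$, which are at distance at most $q^{2j}$. This proves (6.3).

By (6.2) and (6.3), $\|F(T)\|\lesssim\max_{n\le j+1}q^{2j-n}\lesssim q^j$. ∎

*Proof of Theorem D.* Let $\mathrm{ev}_{(k,l)}$ be evaluation at $V(k,l)$, viewed as a functional on $M_0A(\mathcal C)$. Proposition 6.1, applied to $\varphi$ and to $\varphi^\sharp$, gives for $k\ge2$
$$\|\mathrm{ev}_{(k,j)}-\mathrm{ev}_{(k-2,j+1)}\|\lesssim q^j,\qquad\|\mathrm{ev}_{(j,k)}-\mathrm{ev}_{(j+1,k-2)}\|\lesssim q^j .$$
The vectors $(2,-1)$ and $(-1,2)$ generate the root lattice $Q=\{(k,l):k\equiv l \bmod 3\}$. Hence, for fixed $s,s'\in\mathbb Z^2$ with $s-s'\in Q$,
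$$\|\mathrm{ev}_{(n,n)+s}-\mathrm{ev}_{(n,n)+s'}\|=O(q^n)\qquad(n\to\infty).$$
Since $(1,1)\in Q$, the sequence $(\mathrm{ev}_{(n,n)+s})_n$ is Cauchy in norm. Its limit $m_s$ depends only on the class of $s$ in $\mathbb Z^2/Q$.

Each $m_s$ is a mean and vanishes on finitely supported functions. It is weak\*-continuous, being a norm limit of weak\*-continuous functionals.

Fix $\beta\in I$. The constituents of $V((n,n)+s)\otimes\beta$ have highest weights $(n,n)+s+t$, where $t$ is a weight of $\beta$. These finitely many weights $t$ lie in a single class modulo $Q$. Thus $m_s\circ R_\beta=m_{s+t}$. The mean
$$\frac13\sum_{s\in\mathbb Z^2/Q}m_s$$
is therefore right invariant, and by Theorem C it equals $m$.

So $m$ is weak\*-continuous, vanishes on finitely supported functions, and has $m(1)=1$. This excludes the AP.

Weak amenability would provide a cb-bounded net of finitely supported functions $\varphi_i$ tending to $1$ pointwise. Since $m$ is a norm limit of finite combinations of evaluations, we would get $0=m(\varphi_i)\to m(1)=1$. This is impossible. ∎
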